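\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\cofw}[1]{\operatorname{cof}([#1]^{\omega})}

\title{The cardinalities of strongly anti-Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
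An infinite Hausdorff space is \emph{strongly anti-Urysohn} (SAU) if it has more than one non-isolated point and has no two disjoint infinite closed sets. Juh\'asz, Soukup and Szentmikl\'ossy showed that the size of such a space lies between $\mf s$ and $2^{2^{\mf c}}$. We obtain the following results.
\begin{itemize}
\item In ZFC, a separable, crowded, locally countable SAU space of size $\kappa$ exists whenever $\nonM\le\kappa=\cofw\kappa\le 2^{\mf c}$. Here $\nonM$ may be replaced by $\mf d$ if $\cofw{\mf d}=\mf d$.
\item The lower bound $\mf s$ can be raised to a cardinal characteristic $\mf s^*$ that is consistently larger than $\mf s$.
\item It is consistent, with $\mf s<\nonM$ and $2^{\mf c}$ arbitrarily large, that the cardinals in the first item are the only cardinals $\le 2^{\mf c}$ that carry a SAU topology.
\end{itemize}
So the existence of a SAU space of size $\mf s$ is independent of ZFC, and the sizes of SAU spaces need not form an interval.
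\end{abstract}

\maketitle

\section{Introduction}

All spaces considered below are infinite and Hausdorff. A space is \emph{strongly anti-Urysohn}, or SAU, if at least two of its points are non-isolated and every pair of its infinite closed subsets has a common point. We study which cardinals are sizes of such spaces.

The notion is due to Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSSz}. They proved that
\[
\mf s\le |X|\le 2^{2^{\mf c}}
\]
for every SAU space $X$. From $\mf r=\mf c$ they constructed a separable, crowded, locally countable SAU space of size $\mf c$, and they forced models in which every cardinal in $[\mf s,\mf c]$ is the size of a SAU space.

The first ZFC examples were found by Juh\'asz, Shelah, Soukup and Szentmikl\'ossy \cite{JShSSz}. These are locally countable and scattered, and there is one of each size $\kappa=\kappa^\omega\le 2^{\mf c}$. The same paper obtains crowded locally countable examples by forcing: one of size $\mf c^+$, and one of size $\kappa=\cofw\kappa$ after adding $\kappa$ Cohen reals. Dow and Juh\'asz \cite{DJ} then gave a crowded ZFC example of size $2^{\mf c}$, which is not locally countable. None of these ZFC constructions goes below $\mf c$.

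Our existence theorem does go below $\mf c$. It also removes the hypothesis $\mf r=\mf c$ and the forcing from the locally countable examples just mentioned. As usual, $\nonM$ is the least size of a non-meager set of reals, $\mf d$ is the dominating number, and $\cofw\kappa$ is the cofinality of $([\kappa]^\omega,\subs)$.

\begin{theorem}\label{tm:A}
Let $\kappa=\cofw\kappa\le 2^{\mf c}$. If $\nonM\le\kappa$, or if $\cofw{\mf d}=\mf d\le\kappa$, then there is a separable, crowded, locally countable SAU space of cardinality $\kappa$.
\end{theorem}

The equality $\cofw\kappa=\kappa$ holds if $\omega<\kappa<\aleph_\omega$ or $\kappa^\omega=\kappa$, and it fails for every uncountable $\kappa$ of countable cofinality. Thus, for instance, each of $\mf d=\omega_1$ and $\nonM=\omega_1$ yields a SAU space of size $\omega_1$.

The results of \cite{JSSz} suggest that ZFC might give SAU spaces of all sizes in $[\mf s,2^{\mf c}]$. This fails both at the bottom of the interval and inside it. In Section \ref{sec:small} we define a cardinal $\mf s^*\ge\mf s$ and show that every SAU space has size at least $\mf s^*$. We then prove the following.

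\begin{theorem}\label{tm:B}
Assume GCH and let $\lambda$ be a cardinal with $\cf(\lambda)>\omega_2$. There is a cofinality preserving generic extension in which
\[
\mf s=\omega_1,\qquad \mf s^*=\nonM=\mf d=\mf c=\omega_2,\qquad 2^{\mf c}=\lambda,
\]
and the following are equivalent for every $\kappa\le 2^{\mf c}$:
\begin{enumerate}[(i)]
\item there is a SAU space of cardinality $\kappa$;
\item $\kappa\ge\omega_2$ and $\cf(\kappa)>\omega$;
\item $\nonM\le\kappa=\cofw\kappa$.
\end{enumerate}
\end{theorem}

In this model, then, Theorem \ref{tm:A} gives every possible size up to $2^{\mf c}$. We do not determine the least size of a SAU space in ZFC, and we do not treat cardinals above $2^{\mf c}$.

Two methods are borrowed. Defining a topology from an assignment of filters, and deducing the Hausdorff property from disjoint representability, comes from \cite{JShSSz}. What we add is a way to get disjoint representability from the sizes of finite sets. The iteration in Section \ref{sec:small} follows the scheme by which Brendle and Raghavan \cite[Theorem 40]{BR} separated club-splitting from tail-splitting families. Other sources are indicated where they are used.

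For forcing we follow \cite{Ku}, and for cardinal characteristics \cite{Bl}. We write $A'$ for the set of accumulation points of $A$, and $\subs^*$ for inclusion modulo a finite set. A filter is \emph{free} if it is proper and contains the cofinite sets. A set is $\mc F$-\emph{positive} if it meets every member of the filter $\mc F$. We shall use two known results.

\begin{fact}[{\cite[Theorem 3.1]{JSSz}}]\label{f:basic}
In a SAU space, every infinite closed set is uncountable, $A'$ is uncountable for every countably infinite set $A$, and countably many infinite closed sets always have infinite intersection.
\end{fact}

\begin{fact}[Kunen \cite{Ku2}; see also {\cite[Section 2]{JShSSz}}]\label{f:Ku}
There are $2^{\mf c}$ free ultrafilters on $\omega$, namely the weak P-points, any countably many of which have pairwise disjoint members.
\end{fact}

\section{Existence of strongly anti-Urysohn spaces in ZFC}

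All our examples come from the next lemma. A neighbourhood of a point will have to contain all but a negligible part of certain finite sets, called blocks. Blocks of very different sizes can be made disjoint by removing the smaller ones from the larger.

\begin{lemma}\label{lm:blocks}
Let $X$ be an infinite set. Suppose that for each $x\in X$ we are given a free filter $\mc G_x$ on $\omega$, a partition of $\omega$ into consecutive non-empty intervals $I^x_n=[a^x_n,b^x_n]$, $n<\omega$, and sets $B^x_n\subs X$ with $|B^x_n|\le 2\cdot b^x_n!$. Assume that
\begin{enumerate}[(1)]
\item for every countable $C\subs X$ there are $D_x\in\mc G_x$, $x\in C$, such that the sets $\bigcup_{n\in D_x}I^x_n$, $x\in C$, are pairwise disjoint;
\item for all $A_0,A_1\in[X]^\omega$ there is $x\in X$ such that
\[
\{n: |B^x_n\cap A_0|\ge a^x_n!\ \text{ and }\ |B^x_n\cap A_1|\ge a^x_n!\}
\]
is $\mc G_x$-positive.
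\end{enumerate}
Then $X$ carries a separable, crowded, locally countable SAU topology.
\end{lemma}

\begin{proof}
Fix $Q\in[X]^\omega$ and enlarge each $B^x_n$ by at most $a^x_n!$ points of $Q$, so that
\[
|B^x_n\cap Q|\ge a^x_n!\qquad\text{and}\qquad |B^x_n|\le 3\cdot b^x_n!.
\]
Condition (2) still holds. Let $\varphi(x)$ consist of those $U\subs X$ for which
\[
\{n:|B^x_n\setm U|<\varepsilon\cdot a^x_n!\}\in\mc G_x\quad\text{for all }\varepsilon>0.
\]
Since $a^x_n\ge n$, this is a free filter on $X$, and every member of it meets $Q$. Declare $U\subs X$ open iff $U\in\varphi(x)$ for all $x\in U$.

Every non-empty open set is infinite and meets $Q$, so the topology is crowded and separable. Closing a countable set under $z\mapsto\bigcup_nB^z_n$ gives a countable open set, so the topology is locally countable.

Let $A_0,A_1\in[X]^\omega$ and take $x$ as in (2). If $U\ni x$ is open, then some $n$ in the set displayed in (2) satisfies $|B^x_n\setm U|<a^x_n!$. Hence $U$ meets both $A_0$ and $A_1$. Thus $x\in\overline{A_0}\cap\overline{A_1}$, and no two infinite closed sets are disjoint.

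It remains to separate two distinct points $x$ and $y$. Let $C\ni x,y$ be countable and closed under $z\mapsto\bigcup_nB^z_n$, and take the sets $D_z$, $z\in C$, from (1). For $z\in C$ and $n\in D_z$ put
\[
E^z_n=B^z_n\setm\Big(\{x,y\}\cup\bigcup\{B^w_m: w\in C,\ m\in D_w,\ b^w_m<a^z_n\}\Big).
\]
The intervals $I^w_m$ with $w\in C$ and $m\in D_w$ are pairwise disjoint. This has two consequences. First, the sets $E^z_n$ are pairwise disjoint. Second, the numbers $b^w_m$ are distinct, so
\[
|B^z_n\setm E^z_n|\le 2+3\sum_{j<a^z_n}j!=o(a^z_n!).
\]
Therefore the sets $E_z=\bigcup_{n\in D_z}E^z_n$ are pairwise disjoint subsets of $C\setm\{x,y\}$, and $E_z\in\varphi(z)$.

Put $U_0=\{x\}$, $V_0=\{y\}$, $U_{k+1}=\bigcup_{z\in U_k}E_z$ and $V_{k+1}=\bigcup_{z\in V_k}E_z$. We have $U_k\cap V_l=\emptyset$ if $k=0$ or $l=0$. Moreover, $U_k\cap V_l=\emptyset$ implies $U_{k+1}\cap V_{l+1}=\emptyset$. So $\bigcup_kU_k$ and $\bigcup_lV_l$ are disjoint open sets containing $x$ and $y$, respectively.
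\end{proof}

In the first application the intervals are singletons. For $\kappa\le\mf c$ we use a non-meager set to guess blocks on almost disjoint sets of indices. A similar use of non-meager sets appears in Guzm\'an's work \cite{Gu} on Sierpi\'nski's onto mapping principle. The case $\kappa>\mf c$ is a modest variation of the construction in \cite{JShSSz}.

\begin{theorem}\label{tm:nonM}
If $\nonM\le\kappa=\cofw\kappa\le2^{\mf c}$, then there is a separable, crowded, locally countable SAU space of cardinality $\kappa$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lm:blocks} with $I^x_n=\{n\}$ for all $x$ and $n$.

\smallskip
Case 1: $\kappa\le\mf c$. Fix a non-meager $N\subs\omega^\omega$ with $|N|\le\kappa$ and put $X=\kappa\times N$. Fix also a cofinal family $\{C_\xi:\xi<\kappa\}$ in $[X]^\omega$, enumerations $[C_\xi]^{<\omega}=\{F_{\xi,k}:k<\omega\}$, distinct reals $t_\xi\in2^\omega$ for $\xi<\kappa$, and an injection $e:2^{<\omega}\times\omega^{<\omega}\to\omega$. For $x=(\xi,r)\in X$ let
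\[
n^x_j=e(t_\xi\rest j,\,r\rest j),\qquad M_x=\{n^x_j:j<\omega\},\qquad \mc G_x=\{D\subs\omega:M_x\subs^*D\}.
\]
The sets $M_x$ are infinite and pairwise almost disjoint, which gives (1). Put $B^x_n=F_{\xi,r(j)}$ if $n=n^x_j$ and $|F_{\xi,r(j)}|\le2\cdot n!$. In all other cases put $B^x_n=\emptyset$.

To check (2), take $A_0,A_1\in[X]^\omega$ and $\xi$ with $A_0\cup A_1\subs C_\xi$. For each $n$ choose $k(n)$ so that $F_{\xi,k(n)}$ is the union of an $n!$-element subset of $A_0$ and an $n!$-element subset of $A_1$. The set
\[
\{r\in\omega^\omega: r(j)=k(e(t_\xi\rest j,\,r\rest j))\text{ for infinitely many }j\}
\]
is a dense $G_\delta$, so it contains some $r\in N$. For $x=(\xi,r)$ we then have $B^x_n=F_{\xi,k(n)}$ for infinitely many $n\in M_x$, as required.

\smallskip
Case 2: $\kappa>\mf c$. Now $\kappa^\omega\le\cofw\kappa\cdot\mf c=\kappa$. Let $X=\kappa$ and list all pairs of members of $[X]^\omega$ as $(A^x_0,A^x_1)$, $x\in X$. Let $B^x_n$ be the union of an $n!$-element subset of $A^x_0$ and an $n!$-element subset of $A^x_1$. Let the $\mc G_x$ be distinct weak P-points. Then (1) is Fact \ref{f:Ku}, and (2) is clear.
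\end{proof}

A dominating family cannot guess blocks. It can, however, provide blocks long enough to contain many points of a given set. The difficulty then lies in condition (1), and the next lemma takes care of it. Its proof combines the usual recursive construction of P-filters with an idea from Shelah's proof of $\mf d\le\mf i$; see \cite{Bl}. Recall that a \emph{P-filter} contains a pseudo-intersection of each of its countable subfamilies.

\begin{lemma}\label{lm:Pfilters}
Assume $\cofw{\mf d}=\mf d$, and let $f_{\alpha\beta}:\mbb Q\to\mbb Q$ be finite-to-one for all distinct $\alpha,\beta<\mf d$. Then there are free P-filters $\mc H_\alpha$, $\alpha<\mf d$, consisting of dense subsets of $\mbb Q$, such that for all $\alpha\ne\beta$ some $T\in\mc H_\alpha$ satisfies $\mbb Q\setm f_{\alpha\beta}[T]\in\mc H_\beta$.
\end{lemma}

\begin{proof}
We use Ketonen's well-known observation:
\begin{enumerate}
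\item[(K)] Let $\mc A$ be a family of fewer than $\mf d$ subsets of a countable set, and let $T_0\supset T_1\supset\cdots$ be subsets of the same set. If $A\cap T_n$ is infinite for all $A\in\mc A$ and all $n$, then the $T_n$ have a pseudo-intersection $T$ such that $A\cap T$ is infinite for all $A\in\mc A$.
\end{enumerate}
Indeed, on $\omega$ we may take $T=\bigcup_n(T_n\cap g(n))$, where $g$ is not eventually dominated by any of the functions $n\mapsto\min(A\cap T_n\setm n)$.

Call a free filter on $\mbb Q$ \emph{good} if its members are dense and it has a base of size $<\mf d$. Write $\mc G[T]$ for the filter generated by $\mc G\cup\{T\}$. The letter $J$ will range over non-empty open intervals with rational endpoints. Applying (K) to the sets $G\cap J$, with $G$ in a small base of $\mc G$, we get:
\begin{enumerate}
\item[(a)] If $\mc G$ is good, then every countable subfamily of $\mc G$ has a pseudo-intersection $T$ such that $\mc G[T]$ is good.
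\end{enumerate}
Next we prove:
\begin{enumerate}
\item[(b)] If $\mc G,\mc H$ are good and $f:\mbb Q\to\mbb Q$ is finite-to-one, then there is $T$ such that $\mc G[T]$ and $\mc H[\mbb Q\setm f[T]]$ are good.
\end{enumerate}

For each $r\in\mbb R$, (K) gives a set $Z_r\subs\mbb Q$ that is almost contained in every neighbourhood of $r$ and has infinite intersection with every member of $\mc H$. The sets $Y_r=f^{-1}[Z_r]$ have pairwise finite intersections. Call a finite $s\subs\mbb R$ \emph{$J$-bad} if $G\cap J\subs^*\bigcup_{r\in s}Y_r$ for some $G\in\mc G$. Any two $J$-bad sets intersect, since otherwise some member of $\mc G$ would have finite intersection with $J$.

Choose one $J$-bad set for each $J$ that has one, and let $S$ be a countable dense subset of $\mbb R$ disjoint from all the chosen sets. No finite subset of $S$ is $J$-bad for any $J$. Hence $\mc G\cup\{\mbb Q\setm Y_r:r\in S\}$ generates a good filter. By (a) there is $T$ such that $\mc G[T]$ is good and $T\cap Y_r$ is finite for all $r\in S$. Given $H\in\mc H$ and $J$, pick $r\in S\cap J$. The infinite set $H\cap Z_r$ is almost contained in $J\setm f[T]$. So $H\setm f[T]$ is dense, and (b) follows.

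Now fix a cofinal $\mc C\subs[\mf d]^\omega$ of size $\mf d$. We build the $\mc H_\alpha$ in $\mf d$ stages, starting from the cofinite filter and adding at most one generator to each filter at each stage. The filters remain good at all stages $\xi<\mf d$. There are $\mf d$ tasks of two kinds, and each task is assigned to cofinally many stages.

For a task $(\alpha,\beta)$ with $\alpha\neq\beta$, we apply (b) to $f_{\alpha\beta}$ and the current $\mc H_\alpha$ and $\mc H_\beta$. For a task $(\alpha,c)$ with $c\in\mc C$ at stage $\xi$, we use (a) to add to $\mc H_\alpha$ a pseudo-intersection of the generators that it received at the stages in $c\cap\xi$. Since $\cf(\mf d)>\omega$, every $c\in\mc C$ is bounded in $\mf d$. So the resulting filters are P-filters, and they are as required.
\end{proof}

\begin{theorem}\label{tm:d}
If $\cofw{\mf d}=\mf d\le\kappa=\cofw\kappa\le2^{\mf c}$, then there is a separable, crowded, locally countable SAU space of cardinality $\kappa$.
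\end{theorem}

\begin{proof}
Let $\{g_\alpha:\alpha<\mf d\}$ be a dominating family. Partition $\omega$ into consecutive intervals $I^\alpha_n=[a^\alpha_n,b^\alpha_n]$ with $b^\alpha_n=a^\alpha_n+g_\alpha(a^\alpha_n)$. Let $f_{\alpha\beta}(n)$ be the $m$ for which $a^\alpha_n\in I^\beta_m$. These functions are finite-to-one, and
\begin{equation}\label{eq:meet}
I^\alpha_n\cap I^\beta_m\ne\emptyset\quad\text{implies}\quad f_{\alpha\beta}(n)=m\ \text{ or }\ f_{\beta\alpha}(m)=n.
\end{equation}
Identify the set of indices $n$ with $\mbb Q$ by a bijection. Take the filters $\mc H_\alpha$ of Lemma \ref{lm:Pfilters}, with witnesses $T_{\alpha\beta}\in\mc H_\alpha$. Then $D_{\alpha\beta}=T_{\alpha\beta}\setm f_{\beta\alpha}[T_{\beta\alpha}]$ belongs to $\mc H_\alpha$. By \eqref{eq:meet}, $I^\alpha_n\cap I^\beta_m=\emptyset$ whenever $n\in D_{\alpha\beta}$ and $m\in D_{\beta\alpha}$.

Let $\Gamma\subs\mf d$ be countable. For $\alpha\in\Gamma$ choose $D_\alpha\in\mc H_\alpha$ almost contained in $D_{\alpha\beta}$ for all $\beta\in\Gamma\setm\{\alpha\}$. The sets
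\begin{equation}\label{eq:L}
\bigcup\nolimits_{n\in D_\alpha}I^\alpha_n,\qquad\alpha\in\Gamma,
\end{equation}
are pairwise almost disjoint. By deleting finitely many elements from each $D_\alpha$ we can make them pairwise disjoint.

Put $X=\mf d\times\kappa$. Fix a cofinal family $\{C_\xi:\xi<\kappa\}$ in $[X]^\omega$, one-to-one enumerations $C_\xi=\{c_{\xi,k}:k<\omega\}$, and distinct weak P-points $u_\xi$, $\xi<\kappa$. For $e\subs\omega$ write $P(e)=\mbb Q\cap\bigcup_{j\in e}(j,j+1)$. For $x=(\alpha,\xi)$ put
\[
I^x_n=I^\alpha_n,\qquad B^x_n=\{c_{\xi,k}:k<b^\alpha_n\},
\]
and let $\mc G_x$ be generated by $\mc H_\alpha\cup\{P(e):e\in u_\xi\}$. This filter is free because the members of $\mc H_\alpha$ are dense.

We check the conditions of Lemma \ref{lm:blocks}. Given a countable $C\subs X$, choose sets $D_\alpha$ that make the sets \eqref{eq:L} disjoint for the first coordinates occurring in $C$. Choose also pairwise disjoint $e_\xi\in u_\xi$ for the second coordinates. Then the sets $D_{(\alpha,\xi)}=D_\alpha\cap P(e_\xi)$ witness (1).

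Given $A_0,A_1\in[X]^\omega$, take $\xi$ with $A_0\cup A_1\subs C_\xi$. Let $g(a)$ be so large that $\{c_{\xi,k}:k<g(a)\}$ contains at least $a!$ points of each of $A_0$ and $A_1$. If $g_\alpha$ eventually dominates $g$, then the set in (2) is cofinite for $x=(\alpha,\xi)$.
\end{proof}

Theorems \ref{tm:nonM} and \ref{tm:d} together prove Theorem \ref{tm:A}. From $\nonM$ upwards, they settle the locally countable case completely.

\begin{corollary}
For $\kappa\ge\nonM$ the following are equivalent:
\begin{enumerate}[(i)]
\item there is a locally countable SAU space of size $\kappa$;
\item there is a separable, crowded, locally countable SAU space of size $\kappa$;
\item $\kappa=\cofw\kappa\le2^{\mf c}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (i)$\Rightarrow$(iii) is left. SAU spaces are countably compact, and locally countable ones have size at most $2^{\mf c}$ \cite[Section 3]{JSSz}. By \cite{JShSSz}, the size $\kappa>\omega$ of a locally countable, countably compact $T_1$-space satisfies $\kappa=\cofw\kappa$.
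\end{proof}

\section{Non-existence of small strongly anti-Urysohn spaces}\label{sec:small}

A family $\mc W\subs\mc P(\omega)$ is \emph{$\omega$-hitting} if for any countably many infinite subsets of $\omega$, some member of $\mc W$ has infinite intersection with each of them. The following cardinal is a relative of the intersection numbers of ideals studied in \cite{HMRT}.

\begin{definition}
A \emph{splitting matrix of size $\kappa$} is a sequence $\langle\mc W_\alpha:\alpha<\kappa\rangle$ of $\omega$-hitting families, each of size at most $\kappa$, such that no infinite subset of $\omega$ is almost contained in a member of every $\mc W_\alpha$. The least size of a splitting matrix is denoted by $\mf s^*$.
\end{definition}

\begin{theorem}\label{tm:lower}
If $X$ is a SAU space, then $\mf s\le\mf s^*\le|X|$.
\end{theorem}

\begin{proof}
We may assume that $\omega\subs X$. For each pair of distinct points $x,y$ fix disjoint open sets $U_{x,y}\ni x$ and $U_{y,x}\ni y$. Put
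\[
\mc W_x=\{U_{y,x}\cap\omega:y\in X\setm\{x\}\}.
\]
Given $A_n\in[\omega]^\omega$ for $n<\omega$, Fact \ref{f:basic} yields a point $y\ne x$ in $\bigcap_nA_n'$. Then $U_{y,x}\cap A_n$ is infinite for all $n$, so $\mc W_x$ is $\omega$-hitting. Given $A\in[\omega]^\omega$, pick $x\in A'$. Then $A\cap U_{x,y}$ is infinite for every $y\ne x$, so no member of $\mc W_x$ almost contains $A$. Thus $\langle\mc W_x:x\in X\rangle$ is a splitting matrix.

For the first inequality, let $\langle\mc W_\alpha:\alpha<\kappa\rangle$ be any splitting matrix and let $A\in[\omega]^\omega$. Choose $\alpha$ such that no member of $\mc W_\alpha$ almost contains $A$. Some member of $\mc W_\alpha$ has infinite intersection with $A$, and this member splits $A$. So $\bigcup_\alpha\mc W_\alpha$ is a splitting family.
\end{proof}

In particular, $\mf s^*\le\mf c$ by Theorem \ref{tm:A}. We now show that $\mf s<\mf s^*$ is consistent.

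As in \cite{BR}, a sequence $\vec S=\langle S_\delta:\delta<\omega_1\rangle$ is \emph{club-splitting} if for each $A\in[\omega]^\omega$ the set $\{\delta:S_\delta\text{ splits }A\}$ contains a club. We write $S^0_\delta=S_\delta$ and $S^1_\delta=\omega\setm S_\delta$. Say that a free filter $\mc F$ on $\omega$ \emph{respects} $\vec S$ if the following holds: whenever $f$ is a partial function from $\omega$ to $\omega$ such that $f[F]$ is infinite for all $F\in\mc F$, there are club many $\delta$ for which both $f^{-1}[S^0_\delta]$ and $f^{-1}[S^1_\delta]$ are $\mc F$-positive.

\begin{lemma}\label{lm:filter}
Assume CH. If $\vec S$ is club-splitting and the families $\mc W_\alpha$, $\alpha<\omega_1$, are $\omega$-hitting, then there is a free filter that respects $\vec S$ and contains a member of every $\mc W_\alpha$.
\end{lemma}

\begin{proof}
List the partial functions from $\omega$ to $\omega$ as $\{f_\xi:\xi<\omega_1\}$. By recursion choose $W_\alpha\in\mc W_\alpha$ having infinite intersection with every infinite set that is a finite intersection of members of the countable family
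\[
\{\omega\}\cup\{W_\beta:\beta<\alpha\}\cup\{f_\xi^{-1}[S^i_\delta]:\xi,\delta\le\alpha,\ i<2\}.
\]
For finite $s\subs\omega_1$ put $W_s=\bigcap_{\alpha\in s}W_\alpha$, with $W_\emptyset=\omega$. These sets are infinite, so together with the cofinite sets they generate a free filter $\mc F$.

Suppose that $f=f_\xi$ maps every member of $\mc F$ onto an infinite set. Taking a diagonal intersection, we find a club $E\subs\omega_1\setm(\xi+1)$ such that $S_\delta$ splits $f[W_s]$ for all $\delta\in E$ and $s\in[\delta]^{<\omega}$. Let $\delta\in E$, $i<2$ and $t\in[\omega_1]^{<\omega}$. The set $f^{-1}[S^i_\delta]\cap W_{t\cap\delta}$ is infinite. Intersect it successively with the sets $W_\alpha$, $\alpha\in t\setm\delta$, in increasing order of $\alpha$. By the choice of the $W_\alpha$, it stays infinite at each step. So $f^{-1}[S^i_\delta]\cap W_t$ is infinite, and $f^{-1}[S^i_\delta]$ is $\mc F$-positive.
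\end{proof}

For a free filter $\mc F$, the Laver forcing $\mbb L(\mc F)$ consists of the trees $T\subs\omega^{<\omega}$ with a stem $s$ such that $\{n:t^\frown n\in T\}\in\mc F$ whenever $s\subs t\in T$. Conditions with the same stem are compatible, so $\mbb L(\mc F)$ is ccc. The range of the generic function is an infinite pseudo-intersection of $\mc F$. The next lemma is proved by the standard rank analysis, as in \cite{BH} and \cite{BR}.

\begin{lemma}\label{lm:laver}
If $\vec S$ is club-splitting and $\mc F$ respects $\vec S$, then $\mbb L(\mc F)$ forces that $\vec S$ is club-splitting.
\end{lemma}

\begin{proof}
Let $\dot A$ be a name for an infinite subset of $\omega$, and let $\dot k_m$ name $\min(\dot A\setm m)$. Say that $s\in\omega^{<\omega}$ \emph{favours} $(m,k)$ if no condition with stem $s$ forces $\dot k_m\ne k$. In this case $k\ge m$, and every condition with stem $s$ has an extension forcing $k\in\dot A$.

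Put $\rho_m(s)=0$ if $s$ favours $(m,k)$ for some $k$. For $\gamma>0$ declare recursively that $\rho_m(s)\le\gamma$ if $\{n:\rho_m(s^\frown n)<\gamma\}$ is $\mc F$-positive. Every $s$ receives a rank. Otherwise there would be a condition with stem $s$ in which no node extending $s$ has a rank. But the stem of an extension deciding $\dot k_m$ has rank $0$.

Suppose that $\rho_m(t)=1$. On the positive set $\{n:\rho_m(t^\frown n)=0\}$ define $f_{m,t}$ so that $t^\frown n$ favours $(m,f_{m,t}(n))$. If some fibre $f_{m,t}^{-1}\{k\}$ were positive, then $t$ would favour $(m,k)$. So no fibre is positive, and hence $f_{m,t}[F]$ is infinite for all $F\in\mc F$.

Let $K_s=\{k: s\text{ favours }(m,k)\text{ for some }m\}$. There is a club $E$ such that for each $\delta\in E$ the set $S_\delta$ splits every infinite $K_s$, and all the sets $f_{m,t}^{-1}[S^i_\delta]$ are positive. Fix $\delta\in E$, $i<2$, $l<\omega$ and a condition $T$ with stem $s$. It suffices to find $k\in S^i_\delta\setm l$ and an extension of $T$ forcing $k\in\dot A$.

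If $K_s$ is infinite, any $k\in K_s\cap S^i_\delta\setm l$ works. Otherwise choose $m\ge l$ above all elements of $K_s$, so that $\rho_m(s)>0$. If $\rho_m(t)>1$, then $\{n:0<\rho_m(t^\frown n)<\rho_m(t)\}$ is positive. Hence there is $t\in T$ extending $s$ with $\rho_m(t)=1$. Pick $n\in f_{m,t}^{-1}[S^i_\delta]$ with $t^\frown n\in T$. Then $k=f_{m,t}(n)$ works.
\end{proof}

\begin{theorem}\label{tm:s<s*}
Under GCH there is a ccc poset of size $\omega_2$ that forces $\mf s=\omega_1$ and $\mf s^*=\mf c=\omega_2$. In the extension there is no SAU space of size less than $\mf c$.
\end{theorem}

\begin{proof}
Using CH, choose $S_\delta$ to split the first $\delta$ members of an enumeration of $[\omega]^\omega$ in type $\omega_1$. Then $\vec S$ is club-splitting. We define a finite support iteration $\langle\mbb P_\gamma:\gamma\le\omega_2\rangle$ of ccc posets of size at most $\omega_1$, keeping $\vec S$ club-splitting. CH will hold at each stage $\gamma<\omega_2$.

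By the usual bookkeeping, every sequence $\langle\mc W_\alpha:\alpha<\omega_1\rangle$ of subfamilies of $\mc P(\omega)$ of size $\le\omega_1$ in the final model is considered at some stage at which it is already present. If all the $\mc W_\alpha$ are $\omega$-hitting at that stage, we force with $\mbb L(\mc F)$, where $\mc F$ is given by Lemma \ref{lm:filter}. Otherwise we use the trivial poset.

By Lemma \ref{lm:laver}, $\vec S$ remains club-splitting at successor stages. Stages of uncountable cofinality add no new reals. For the other limit stages we recall the argument (cf.\ \cite{BR}). Let $\gamma=\sup_n\gamma_n$ with $\gamma_n<\gamma$, and let $\dot A$ be a $\mbb P_\gamma$-name for an infinite subset of $\omega$. Let $\dot A_n$ be a $\mbb P_{\gamma_n}$-name for the infinite set
\[
\{k:\exists q\in\mbb P_\gamma\ (q\rest\gamma_n\in\dot G_{\gamma_n}\text{ and }q\Vdash k\in\dot A)\}.
\]
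By the inductive hypothesis and the ccc, there is a ground model club $E$ such that $\mbb P_{\gamma_n}$ forces $S_\delta$ to split $\dot A_n$, for all $n$ and all $\delta\in E$. Take $\delta\in E$, $i<2$, $l<\omega$ and $p\in\mbb P_\gamma$, say $p\in\mbb P_{\gamma_n}$. There are $k\in S^i_\delta\setm l$, a condition $q\in\mbb P_\gamma$ forcing $k\in\dot A$, and a common extension of $p$ and $q\rest\gamma_n$ in $\mbb P_{\gamma_n}$. So $p$ is compatible with $q$. This shows that $S_\delta$ is forced to split $\dot A$.

In the final model we therefore have $\mf s=\omega_1$, and counting names gives $\mf c\le\omega_2$. Suppose that $\langle\mc W_\alpha:\alpha<\omega_1\rangle$ were a splitting matrix there. Being $\omega$-hitting is downward absolute. So at the stage where this sequence was considered, we added an infinite set almost contained in a member of every $\mc W_\alpha$, a contradiction. Thus $\mf s^*=\mf c=\omega_2$, and Theorem \ref{tm:lower} gives the last statement.
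\end{proof}

Under CH there is a SAU space of size $\omega_1=\mf s$, so we obtain the following.

\begin{corollary}
The existence of a SAU space of cardinality $\mf s$ is independent of ZFC.
\end{corollary}

\section{Omitting the cardinals of countable cofinality}

After adding more than $\aleph_\omega$ Cohen reals there is a SAU space of size $\aleph_\omega$ \cite[Corollary 3.15]{JSSz}. We show that the situation is different after adding Cohen subsets of $\omega_2$. The first step is a ZFC property of SAU spaces whose size has countable cofinality.

\begin{lemma}\label{lm:core}
Let $X$ be a SAU space with $\cf(|X|)=\omega$. Then there is $\nu<|X|$ with the following property. For every $\mu=\mu^\omega\ge\nu$ there are sets $U_d\subs X$, $d\in[\mu]^{\le\omega}$, such that for each $A\in[X]^\omega$ there is $\xi<\mu$ with
\[
A\cap U_d\ne\emptyset\ne A\setm U_d\quad\text{whenever }\xi\in d.
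\]
\end{lemma}

\begin{proof}
Write $X=\bigcup_nX_n$ with $|X_n|<|X|$. Some $X_n$ has infinite intersection with every infinite closed set. Otherwise we could pick infinite closed sets $F_n$ with $F_n\cap X_n$ finite, and $\bigcap_nF_n$ would be countable, contrary to Fact \ref{f:basic}. Fix such an $n$ and put $\nu=|X_n|$.

Given $\mu$, list $[X_n]^\omega$ as $\{B_\xi:\xi<\mu\}$, allowing repetitions. For each $d\in[\mu]^{\le\omega}$, Fact \ref{f:basic} lets us choose two distinct points that lie in $B_\xi'$ for all $\xi\in d$. Let $U_d$ and $V_d$ be disjoint open neighbourhoods of them. If $A\in[X]^\omega$, then $A'$ is infinite and closed, so it includes some $B_\xi$. Then $B_\xi'\subs A'$, and hence $A$ meets both $U_d$ and $V_d$ whenever $\xi\in d$.
\end{proof}

The next lemma rules out such families. Its proof starts with the standard isomorphism of names argument.

\begin{lemma}\label{lm:polar}
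Assume that $2^\theta=\theta^+$ for all $\theta\ge\omega_1$. Let $\mbb P$ be the poset of partial functions from $\lambda$ to $2$ of size at most $\omega_1$. Let $\mu>\omega_2$ be a successor cardinal and $D=[\mu]^{\le\omega}$. Then $\mbb P$ forces the following: for any sets $U_d\subs\mu^{++}$, $d\in D$, there is $A\in[\mu^{++}]^\omega$ such that
\[
\{d\in D: A\subs U_d\text{ or }A\cap U_d=\emptyset\}
\]
is cofinal in $(D,\subs)$.
\end{lemma}

\begin{proof}
The poset $\mbb P$ is $\omega_2$-closed and $\omega_3$-cc, and $|D|=\mu^{\omega_1}=\mu$. For $J\subs\lambda$ let $\mbb P_J$ be the set of conditions whose domain is included in $J$. Suppose that $p$ forces $\langle\dot U_d:d\in D\rangle$ to be a counterexample, and let $\dot\chi_d$ name the characteristic function of $\dot U_d$.

For each $x<\mu^{++}$ choose $J_x\in[\lambda]^{\le\mu}$ with $\dom(p)\subs J_x$ such that, for each $d\in D$, some maximal antichain of $\mbb P$ deciding $\dot\chi_d(x)$ is included in $\mbb P_{J_x}$. Since $(\mu^+)^\mu=\mu^+$, some $\mu^{++}$ of the sets $J_x$ form a $\Delta$-system with a root $R$, in which all the sets $J_x\setm R$ have the same size $\sigma\le\mu$.

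Let $\mbb S$ be the poset of partial functions from $\sigma$ to $2$ of size at most $\omega_1$. For each $x$ in the $\Delta$-system fix an isomorphism $\pi_x:\mbb S\to\mbb P_{J_x\setm R}$ and put
\[
T_x=\{(r,q,d,i)\in\mbb P_R\times\mbb S\times D\times2:\ r\cup\pi_x(q)\Vdash\dot\chi_d(x)=i\}.
\]
There are at most $2^\mu=\mu^+$ possibilities for $T_x$. So we can find distinct $x_n$, $n<\omega$, for which $T_{x_n}$ is the same set $T$. Put $A=\{x_n:n<\omega\}$ and $\pi_n=\pi_{x_n}$.

Let $G\ni p$ be $\mbb P_R$-generic over $V$, and work in $V[G]$. This model has no new countable sequences of elements of $V$, and the remaining forcing is $\mbb P_{\lambda\setm R}$. Say that $q\in\mbb S$ \emph{gives $d$ the value $i$} if $(r,q,d,i)\in T$ for some $r\in G$. In this case $\pi_n(q)$ forces $\dot\chi_d(x_n)=i$ over $V[G]$, for every $n$. By genericity and the choice of $J_{x_0}$,
\begin{equation}\label{eq:dense}
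\text{for each $d$, every $q\in\mbb S$ has an extension giving $d$ some value.}
\end{equation}

\smallskip\noindent\textbf{Claim.} \emph{For every $q\in\mbb S$ there are $d(q)\in D$ and $q_n\le q$, $n<\omega$, with the following property. If $d(q)\subs d\in D$ and $i<2$, then for some $n$ no extension of $q_n$ gives $d$ the value $i$.}

\smallskip
Indeed, $\bigcup_n\pi_n(q)$ is a condition in $\mbb P_{\lambda\setm R}$. Since we have a counterexample, there are $s\le\bigcup_n\pi_n(q)$ and $d(q)\in D$ such that $s$ forces $\dot\chi_d$ to be non-constant on $A$ for all $d\supset d(q)$. Put $q_n=\pi_n^{-1}(s\rest(J_{x_n}\setm R))$. Suppose that $d\supset d(q)$ and that every $q_n$ has an extension $q_n^*$ giving $d$ the value $i$. Then $s\cup\bigcup_n\pi_n(q_n^*)$ is a condition extending $s$, and it forces $\dot\chi_d$ to be constant on $A$. This contradiction proves the Claim.

\smallskip
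Apply the Claim to $q=\emptyset$, obtaining conditions $q_n$. Then apply it to each $q_n$, obtaining conditions $q_{n,m}\le q_n$. Let $d=d(\emptyset)\cup\bigcup_nd(q_n)\in D$. For some $n$, no extension of $q_n$ gives $d$ the value $0$. For some $m$, no extension of $q_{n,m}$ gives $d$ the value $1$. So no extension of $q_{n,m}$ gives $d$ any value, contradicting \eqref{eq:dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:B}]
Let $V_1$ be the extension given by Theorem \ref{tm:s<s*}. In $V_1$ we have $\mf c=\omega_2$ and $2^\theta=\theta^+$ for all $\theta\ge\omega_1$. Force over $V_1$ with the poset $\mbb P$ of Lemma \ref{lm:polar}, and call the resulting model $V_2$. Cofinalities are preserved, and $2^{\omega_2}=\lambda$ in $V_2$.

No new sequences of length $\omega_1$ are added. So in $V_2$ we still have $\mf s=\omega_1$ and $\mf s^*=\mf c=\omega_2$, and $\kappa^\omega=\kappa$ for all $\kappa\ge\omega_2$ of uncountable cofinality. By Theorem \ref{tm:lower} there is no SAU space of size $\le\omega_1$. Hence $\nonM=\mf d=\omega_2$ by Theorem \ref{tm:A}. The equivalence of (ii) and (iii) follows, and (iii) implies (i) by Theorem \ref{tm:A}.

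To see that (i) implies (ii), it remains to exclude a SAU space $X$ whose size $\kappa>\omega$ has countable cofinality. Take $\nu<\kappa$ from Lemma \ref{lm:core} and a successor cardinal $\mu>\omega_2$ with $\nu\le\mu<\kappa$. Then $\mu^\omega=\mu$ and $\mu^{++}<\kappa$, so we may assume that $\mu^{++}\subs X$. The traces on $\mu^{++}$ of the sets $U_d$ given by Lemma \ref{lm:core} now contradict Lemma \ref{lm:polar}.
\end{proof}

\section{Problems}

By Theorems \ref{tm:A} and \ref{tm:lower}, the least size of a SAU space is at least $\mf s^*$. It is at most $\min\{\mf d,\nonM\}$ whenever this minimum is below $\aleph_\omega$. We have not been able to close the gap between these bounds.

\begin{problem}
Is there, in ZFC, a SAU space of size $\mf s^*$? Is there one of size at most $\max\{\mf b,\mf s\}$?
\end{problem}

The proof of Lemma \ref{lm:filter} depends on CH, so our method separates $\mf s$ from $\mf s^*$ by only one cardinal.

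\begin{problem}
Is it consistent that every SAU space has size greater than $\mf s^+$?
\end{problem}

Finally, our results leave open the cardinals $\kappa$ of uncountable cofinality with $\cofw\kappa>\kappa$. It is well known that the existence of such cardinals has large cardinal strength.

\begin{problem}
Does ZFC prove that every $\kappa\in[\nonM,2^{\mf c}]$ of uncountable cofinality is the size of a SAU space?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BH} J. Brendle and M. Hru\v s\'ak, \emph{Countable Fr\'echet Boolean groups: an independence result}, J. Symbolic Logic 74 (2009), 1061--1068.

\bibitem{BR} J. Brendle and D. Raghavan, \emph{Bounding, splitting, and almost disjointness}, Ann. Pure Appl. Logic 165 (2014); arXiv:1211.5170.

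\bibitem{DJ} A. Dow and I. Juh\'asz, \emph{Spaces of countable free set number and PFA}, arXiv:2202.00356.

\bibitem{Gu} O. Guzm\'an Gonz\'alez, \emph{The onto mapping of Sierpinski and nonmeager sets}, J. Symbolic Logic 82 (2017), no.~3.

\bibitem{HMRT} M. Hru\v s\'ak, C. A. Mart\'inez-Ranero, U. A. Ramos-Garc\'ia and O. A. T\'ellez-Nieto, \emph{Intersection numbers of families of ideals}, Arch. Math. Logic 52 (2013), 403--417.

\bibitem{JShSSz} I. Juh\'asz, S. Shelah, L. Soukup and Z. Szentmikl\'ossy, \emph{Large strongly anti-Urysohn spaces exist}, arXiv:2106.00618.

\bibitem{JSSz} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{Anti-Urysohn spaces}, Topology Appl. 213 (2016); arXiv:1509.01420.

\bibitem{Ku} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Ku2} K. Kunen, \emph{Weak P-points in $\mbb N^*$}, in: Topology (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai 23, North-Holland, 1980, 741--749.

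\end{thebibliography}

\end{document}
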